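# Inequivalent symplectic forms on a homotopy K3 surface, without gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vidussi proved, using Seiberg–Witten theory, that for every $n$ some homotopy K3 surface carries $n$ inequivalent symplectic forms. We give a short elementary proof of a stronger statement. We perform trefoil surgery on flat tori of many different slopes in the Kummer surface and write down the symplectic forms explicitly. Their canonical classes lie on a parabola and have divisibilities $4,8,\dots,4n$.

## 1. Introduction

Two symplectic forms on a closed manifold are *equivalent* if they are related by a sequence of diffeomorphisms and deformations through symplectic forms.

**Previous results.** McMullen and Taubes [MT] found the first 4-manifold with two inequivalent symplectic forms, and LeBrun [L] gave further, non-simply-connected examples. Smith [S] constructed, for each $n$, a simply connected 4-manifold with $n$ inequivalent forms. He distinguished them by the *divisibility* of the canonical class $K(\omega)=-c_1(\omega)$, that is, the largest integer dividing it in integral cohomology. His argument is elementary, but the Betti numbers of his manifolds grow with $n$. Hamilton [H] obtained more examples by combining Smith's method with knot surgery. Vidussi showed that the homeomorphism type can be kept fixed.

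**Theorem A** (Vidussi [V, Theorem 1.1]). *For every $n$ there is a smooth 4-manifold, homotopy equivalent and hence homeomorphic to a K3 surface, that admits $n$ inequivalent symplectic forms.*

The only proof of Theorem A that I know of is the original one. It uses:

- the Eisenbud–Neumann computation of the fibrations, Thurston norms and Alexander polynomials of graph links;
- the extension theorem for boundary diffeomorphisms of a fibre complement in $E(1)$;
- symplectic fibre sums;
- the Fintushel–Stern formula for the Seiberg–Witten invariants of link surgery manifolds.

At the end of [V], Vidussi raises the possibility of a proof by divisibility, without gauge theory.

**What is new.** We prove the following, using none of these tools.

**Theorem B.** *For every $n\ge1$ there are a closed smooth 4-manifold $Y$, homotopy equivalent to a K3 surface, and closed 2-forms $\alpha,\beta$ on $Y$ with the following property. For $k=1,\dots,n$, the form $k\alpha+\beta$ is symplectic and its canonical class has divisibility exactly $4k$. These forms all induce the same orientation.*

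Deformations fix the canonical class, and diffeomorphisms preserve its divisibility. So the $n$ forms are pairwise inequivalent, and Theorem A follows. As in [V], "hence homeomorphic" is Freedman's theorem [F] that homotopy equivalent, simply connected, closed smooth 4-manifolds are homeomorphic. Theorem B also shows that not even a self-homotopy equivalence of $Y$ relates two of these canonical classes.

**The idea, with credits.** The surgery is the knot surgery of Fintushel and Stern [FS], and the forms are modelled on those of Thurston [T]. Trefoil surgery on a symplectic torus $T$ adds $2[T]$ to the canonical class, where $T$ is oriented by the symplectic form. Varying these orientations and comparing divisibilities is Smith's idea [S], which builds on Fintushel's interpretation of [MT]. Surgery on three flat tori in the Kummer surface appears in [GM] and [CK].

The new point is to use many tori, of different slopes, whose classes all lie in one lattice of rank two. As the symplectic form rotates, their orientations reverse one at a time, so the canonical class moves around a lattice polygon. We choose the polygon so that its vertices have different divisibilities.

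**Facts used.** Besides basic algebraic topology and symplectic linear algebra, the proof of Theorem B uses two classical facts.

**(K)** Let $X$ be the Kummer surface obtained from $(\mathbb C/\mathbb Z[i])^2/\pm1$ by resolving each of the 16 singular points into a 2-sphere. Then $X$ is a K3 surface, and in particular is simply connected. The form $dz\wedge dw$ extends to a nowhere zero holomorphic 2-form $\Omega$ on $X$. See [BHPV, V.16 and Chapter VIII].

**(T)** Let $\Sigma$ be a compact oriented surface of genus one with one boundary circle. Let $h$ be the product of the right-handed Dehn twists about two simple closed curves that meet transversally once. The mapping torus of $h$ is the exterior of a trefoil knot, and the circles swept out by points of $\partial\Sigma$ are meridians [R, Chapter 10]. As for any knot exterior, a meridian normally generates the fundamental group, and its inclusion is a homology isomorphism.

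Homology has integer coefficients throughout. We identify $\mathbb C=\mathbb R^2$ and $\mathbb Z[i]=\mathbb Z^2$, and write $\langle\lambda,v\rangle=\operatorname{Re}(\bar\lambda v)$ for the Euclidean inner product.

## 2. A neck in the Kummer surface

Write $z=s+ir$ and $w=x+iy$, with $s,r,x,y\in\mathbb R/\mathbb Z$. The set $\{\frac18\le r\le\frac38\}$ is disjoint from its image under $-1$. It therefore embeds in $X$ as a neck
$$N=S^1_s\times T^2_w\times[\tfrac18,\tfrac38].$$
Define a homomorphism
$$\iota:\mathbb Z^2=H_1(T^2_w)\to H_2(X),\qquad \iota(v)=[S^1_s]\times v.$$

**Lemma 1.** (a) *Both components of $X\setminus\operatorname{int}N$ are simply connected.*

(b) *For $(p,q)\ne(0,0)$, the class $\iota(p,q)$ has divisibility $\gcd(p,q)$.*

*Proof.* (a) Each component is a copy of the resolution $P$ of $(T^3\times[-\frac18,\frac18])/\pm1$. Let $P^\circ$ be the complement of the exceptional spheres in $P$. It is the quotient of the simply connected space
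$$\bigl(\mathbb R^3\times[-\tfrac18,\tfrac18]\bigr)\setminus\bigl(\tfrac12\mathbb Z^3\times\{0\}\bigr)$$
by the free action of the group generated by the point reflections in the deleted points. So these reflections generate $\pi_1(P^\circ)$.

Up to conjugacy, each reflection is represented by the image of a small semicircle about its centre. This loop lies in a tubular neighbourhood of an exceptional sphere, so it contracts in $P$. The map $\pi_1(P^\circ)\to\pi_1(P)$ is onto because the spheres have codimension two. Hence $\pi_1(P)=1$.

(b) By (a), the annuli $\{s=x=0\}$ and $\{s=y=0\}$ in $N$ can be capped off outside $\operatorname{int}N$ to form 2-cycles. Their intersection numbers with $\iota(p,q)$ are $\pm p$ and $\pm q$. So every divisor of $\iota(p,q)$ divides both $p$ and $q$. The converse is clear. ∎

## 3. The manifold

Let $V\subset\mathbb Z^2$ be any finite set of primitive vectors. Choose distinct heights $r_v\in(\frac18,\frac38)$ for $v\in V$, and let $D=\{u^2+\rho^2\le\delta^2\}\subset\mathbb R^2$. For small $\delta$, the formulas
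$$z=s+i(r_v+\rho),\qquad w=v\,(t+iu),\qquad (s,t)\in T^2=(\mathbb R/\mathbb Z)^2,\quad (u,\rho)\in D\tag{1}$$
parametrize disjoint subsets $U_v\cong T^2\times D$ of $\operatorname{int}N$. The core torus of $U_v$, oriented by $ds\wedge dt$, has class $\iota(v)$. Put
$$X_0=X\setminus\bigcup_{v\in V}\operatorname{int}U_v.$$

We will replace the disc $D$ by the surface $\Sigma$ of (T). Identify a collar $C$ of $\partial\Sigma$ with the annulus $\{\xi\in D:|\xi|\ge\delta/2\}$, preserving orientation. Extend $du\wedge d\rho$ from $C$ to an area form $\sigma$ on $\Sigma$. Realize the two Dehn twists as area-preserving shears of thin annuli disjoint from $C$. Then $h^*\sigma=\sigma$, and $h$ is the identity on $C$.

Choose a smooth nondecreasing function $g$ on $[\delta/2,\delta]$ that is $0$ near $\delta/2$ and $1$ near $\delta$. Define $\phi=(\phi_1,\phi_2):\Sigma\to D$ by $\phi(\xi)=g(|\xi|)\,\xi$ on $C$ and $\phi=0$ elsewhere. Its Jacobian on $C$ is $g\,(g+|\xi|g')\ge0$. Thus
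$$\phi\circ h=\phi,\qquad \phi=(u,\rho)\ \text{near }\partial\Sigma,\qquad d\phi_1\wedge d\phi_2=\mu\,\sigma\ \text{ for a function }\mu\ge0.\tag{2}$$

Set
$$E=(\mathbb R\times\Sigma)\big/\bigl((s+1,\xi)\sim(s,h(\xi))\bigr),\qquad W=E\times S^1_t.$$
By (2), the map
$$W\to T^2\times D,\qquad (s,\xi,t)\mapsto(s,t,\phi(\xi))\tag{3}$$
is well defined and identifies collars of the two boundaries. It is a homology isomorphism, by (T) and the Künneth formula.

Using these collars, replace each $U_v$ by a copy $W_v=E_v\times S^1_t$ of $W$. This gives a closed oriented smooth manifold
$$Y=X_0\cup\bigcup_{v\in V}W_v$$
and a map $f:Y\to X$ that is the identity on $X_0$ and is given by (3) on each $W_v$. The gluing is arranged so that the meridians of all the trefoils run in the same direction, that of $s$.

**Lemma 2.** *The map $f$ is a homotopy equivalence.*

*Proof.* By Mayer–Vietoris and the five lemma, $f$ is a homology isomorphism. By Whitehead's theorem, it remains to show that $\pi_1(Y)=1$.

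The set $N\cap X_0$ is the product of $S^1_s$ with a connected 3-manifold. So every $s$-circle in it can be slid within $X_0$ to $\partial N$, and then contracted in $X_0$ by Lemma 1(a). An $s$-circle in $\partial E_v$ normally generates $\pi_1(E_v)$. Therefore $\pi_1(E_v)\to\pi_1(Y)$ is trivial.

The remaining generator of $\pi_1(W_v)$ is a $t$-circle, which can be taken in $\partial W_v\subset X_0$. By van Kampen's theorem, $\pi_1(X_0)\to\pi_1(Y)$ is therefore onto. Since $\pi_1(X)=1$, the group $\pi_1(X_0)$ is normally generated by the circles $\{\mathrm{pt}\}\times\partial D\subset\partial U_v$. These lie in the $E_v$, so they are trivial in $\pi_1(Y)$. Hence $\pi_1(Y)=1$. ∎

## 4. The forms

For $\lambda\in\mathbb C\setminus\{0\}$, put $\omega_\lambda=\operatorname{Re}(\bar\lambda\Omega)$. This is a symplectic form on $X$, since it is closed and $\omega_\lambda^2=\frac12|\lambda|^2\,\Omega\wedge\bar\Omega>0$. Rotating $\lambda$ deforms $\omega_\lambda$ to $-\omega_\lambda$, so $K(\omega_\lambda)=-K(\omega_\lambda)$. As $H^2(X)$ is torsion free, $K(\omega_\lambda)=0$.

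In the coordinates (1) on $U_v$,
$$\Omega=v\,\bigl[\,ds\wedge dt+du\wedge d\rho+i\,(ds\wedge du+d\rho\wedge dt)\bigr].$$
Define a complex 2-form $\Omega'$ on $Y$ by $\Omega'=\Omega$ on $X_0$ and
$$\Omega'=v\,\bigl[\,ds\wedge dt+\sigma+i\,(ds\wedge d\phi_1+d\phi_2\wedge dt)\bigr]\quad\text{on }W_v.$$
This is well defined on $W_v$ because $\sigma$ and $\phi$ are $h$-invariant. It agrees with $\Omega$ near $\partial W_v$. So $\Omega'$ is smooth and closed. Put $\omega'_\lambda=\operatorname{Re}(\bar\lambda\Omega')$.

**Lemma 3.** *Suppose that $\lambda\neq0$ and $\langle\lambda,v\rangle\ne0$ for all $v\in V$, and let $\varepsilon_v=\operatorname{sign}\langle\lambda,v\rangle$. Then $\omega'_\lambda$ is symplectic and induces the given orientation of $Y$. The Poincaré dual of its canonical class satisfies*
$$f_*\,\mathrm{PD}\,K(\omega'_\lambda)=2\,\iota\Bigl(\sum_{v\in V}\varepsilon_v\,v\Bigr).$$

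*Proof. Nondegeneracy.* This only needs checking on $W_v$. Write $\bar\lambda v=a+ib$, so that $a=\langle\lambda,v\rangle\ne0$. Then
$$\omega'_\lambda=a\,(ds\wedge dt+\sigma)-b\,(ds\wedge d\phi_1+d\phi_2\wedge dt).$$
Since $\sigma\wedge d\phi_1=\sigma\wedge d\phi_2=0$, (2) gives
$$\omega'_\lambda\wedge\omega'_\lambda=2\,(a^2+b^2\mu)\;ds\wedge dt\wedge\sigma>0.$$

*The canonical class.* Let $D_v\subset U_v$ and $\Sigma_v\subset W_v$ be the fibres over $(s,t)=(0,0)$. They coincide near their boundary. They are symplectic surfaces, with area forms $a\,du\wedge d\rho$ and $a\sigma$.

Choose almost complex structures on $X$ and $Y$, compatible with $\omega_\lambda$ and $\omega'_\lambda$, that agree near $X_0$ and make all these surfaces complex. To do this, split the tangent bundle along each surface into the tangent plane and its symplectic complement, and use the contractibility of spaces of compatible complex structures. Let $\mathcal K_X$ and $\mathcal K_Y$ be the resulting canonical bundles of $(2,0)$-forms.

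Since $K(\omega_\lambda)=0$, the bundle $\mathcal K_X$ has a nowhere zero section $\tau$. Let $\tau'$ be a generic section of $\mathcal K_Y$ that equals $\tau$ near $X_0$. Its zero set represents $\mathrm{PD}\,K(\omega'_\lambda)$ and is a union of closed oriented surfaces $Z_v\subset\operatorname{int}W_v$.

Since $U_v$ deformation retracts onto its core torus, $f_*[Z_v]=d_v\,\iota(v)$, where $d_v$ is the degree of $(s,t):Z_v\to T^2$. This degree is the intersection number $Z_v\cdot\Sigma_v$, with $\Sigma_v$ oriented by $\sigma$. In other words, it is the signed number of zeros of $\tau'|_{\Sigma_v}$.

The form $(ds)^{1,0}$ is nowhere zero and annihilates the tangent planes of $D_v$ and $\Sigma_v$. Wedging with it gives isomorphisms of complex line bundles
$$T^*D_v\cong\mathcal K_X|_{D_v},\qquad T^*\Sigma_v\cong\mathcal K_Y|_{\Sigma_v},$$
which agree near the boundary. So $\tau$ and $\tau'$ become 1-forms on $D_v$ and $\Sigma_v$ that agree near the boundary, and the first has no zeros. By the Poincaré–Hopf theorem, the second has
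$$\chi(D)-\chi(\Sigma)=2$$
zeros, counted with signs for the complex orientation of $\Sigma_v$. The complex orientation is that of $a\sigma$. Hence $d_v=2\varepsilon_v$. ∎

## 5. Proof of Theorem B

Let $m=n!$, and construct $Y$ from
$$V=\{(1,j): j\text{ odd},\ |j|<2m\}.$$
By Lemma 2, $Y$ is homotopy equivalent to a K3 surface. Put $\alpha=2\operatorname{Re}\Omega'$ and $\beta=\operatorname{Im}\Omega'$. Then $k\alpha+\beta=\omega'_\lambda$ for $\lambda=(2k,1)$.

Fix $k\in\{1,\dots,n\}$. The number $\langle\lambda,(1,j)\rangle=2k+j$ is odd, hence nonzero, so Lemma 3 applies. To compute $\sum\varepsilon_vv$, pair $(1,j)$ with $(1,-j)$ for each odd $j>0$.

- If $j<2k$, both signs are positive and the pair contributes $(2,0)$. There are $k$ such $j$.
- If $2k<j<2m$, the signs are opposite and the pair contributes $(0,2j)$. These $j$ add up to $m^2-k^2$.

Therefore
$$f_*\,\mathrm{PD}\,K(k\alpha+\beta)=4\,\iota\bigl(k,\ m^2-k^2\bigr).$$
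Both $f_*$ and $\mathrm{PD}$ are isomorphisms, and $k$ divides $m$. By Lemma 1(b), the divisibility of $K(k\alpha+\beta)$ is
$$4\gcd(k,\ m^2-k^2)=4k.$$
This proves Theorem B, and with it Theorem A. ∎

For example, when $n=2$ there are four tori, with $v=(1,\pm1)$ and $v=(1,\pm3)$. The two canonical classes correspond to $\iota(4,12)$ and $\iota(8,0)$.

## 6. A remark on Vidussi's manifolds

This section is not used above. The question at the end of [V] concerns Vidussi's own manifolds $E(2,K^{(L)})$, with $L$ even: is the number of different divisibilities of their canonical classes unbounded? Granting his computation of those classes, the answer is yes.

By [V, Proposition 2.1(c) and Theorem 4.3(a)], his canonical classes are twice the vertices of the polygon $\sum_{j=1}^L[-e_j,e_j]$, where $e_j=(3^{j-1},3^{L-j})$. The coordinates refer to two members of an integral basis of $H^2$. For $1\le k\le L$, put $A=3^k$ and $B=3^{L-k}$. One of these classes is
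$$2\sum_{j>k}e_j-2\sum_{j\le k}e_j=(AB-2A+1,\ 2B-AB-1).$$
Its divisibility is $c_k=\gcd\bigl(AB-2A+1,\ 2(B-A)\bigr)$.

If $k$ divides $L$, then $A\equiv B\equiv1\pmod{A-1}$, so $A-1$ divides $c_k$. Also $c_k$ divides
$$2(AB-2A+1)-2A(B-A)=2(A-1)^2.$$
Hence $3^k-1\le c_k<3^{3k}-1$ whenever $k$ divides $L$. For $L=2\cdot3^\ell$ this gives $\ell+1$ different divisibilities $c_1<c_3<\dots<c_{3^\ell}$.
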